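\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\q}{/\!\!/}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fv}{\mathfrak v}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\I}{\sqrt{-1}\,}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\indx}{index}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
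\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Nonabelian and abelian symplectic quotients\\
by a generic shift of the moment map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper gives a short proof of Martin's theorems~\cite{Ma} comparing
the symplectic quotient $X\q G$ by a compact connected Lie group with the
quotient $X\q T$ by a maximal torus. There are three of them, on
cohomology rings, on integrals and on indices.

The hypotheses are those of~\cite{Ma}. The moment map $\mu$ of $G$ is
proper, $\mu_T$ is the induced moment map of $T$, the sets $\mu^{-1}(0)$
and $\mu_T^{-1}(0)$ are compact, and $G$ and $T$ respectively act freely
on them. The quotients are linked by an inclusion and a $G/T$-bundle,
\[
X\q T\ \xleftarrow{\ i\ }\ Y:=\mu^{-1}(0)/T\ \xrightarrow{\ \pi\ }\ X\q G .
\]
A class or vector bundle $\tilde a$ on $X\q T$ is called a \textbf{lift}
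of $a$ on $X\q G$ if $i^*\tilde a=\pi^*a$. Each root $\alpha\in\Delta$
gives a line bundle $L_\alpha=\mu_T^{-1}(0)\times_T\C_\alpha$ on $X\q T$,
with Euler class $e(\alpha)$. The Weyl group $W$ acts on $X\q T$ and
permutes these bundles, so it fixes $e:=\prod_{\alpha\in\Delta}e(\alpha)$.

\begin{theoremA}[Cohomology rings]
The map $(\pi^*)^{-1}i^*$ induces an isomorphism of rings
\[
H^*(X\q T;\Q)^W/\ann(e)\ \cong\ H^*(X\q G;\Q),
\]
where $\ann(e)$ is the ideal of invariant classes $c$ with $ce=0$.
\end{theoremA}

\begin{theoremB}[Integration formula]
Whenever $\tilde a$ is a lift of $a\in H^*(X\q G)$,
\[
\int_{X\q G}a=\frac1{|W|}\int_{X\q T}\tilde a\,e .
\]
\end{theoremB}

On a compact symplectic manifold, let $D_V$ denote the operator
$\bar\partial+\bar\partial^*$ of a compatible almost complex structure,
twisted by a complex vector bundle $V$.

\begin{theoremC}[Index formula]
Let $\Delta^+$ be any system of positive roots, and put
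$E=\bigoplus_{\alpha\in\Delta^+}L_\alpha$. Whenever $\tilde V$ is a lift
of $V\to X\q G$,
\[
\indx^{X\q G}D_V=\indx^{X\q T}D_{\tilde V\otimes\Lambda^{\rm even}E}
-\indx^{X\q T}D_{\tilde V\otimes\Lambda^{\rm odd}E}.
\]
\end{theoremC}

The deepest point is the assertion, contained in Theorem~A, that every
class has a lift. Martin takes this from Kirwan's surjectivity
theorem~\cite{Ki}. That theorem is proved with the function $|\mu|^2$,
whose critical sets can be singular, and it requires an extension of
Morse theory to `minimally degenerate' functions.

We use neither the theorem nor the extension. Only the symmetry under $T$
is needed, so $|\mu|^2$ may be replaced by $|\mu-\xi|^2$ for a small
generic $\xi\in\operatorname{Lie}(T)$. A direct calculation shows that
\emph{this is an ordinary Morse--Bott function}, even though $G$ is
nonabelian. It produces the lifts, and on an adjoint orbit it also
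produces all that we need to know about $G/T$.

There are two further savings. The longest argument in~\cite{Ma} compares
complex orientations, by putting the symplectic form in a normal form and
constructing a homotopy of almost complex structures. Here one invariant
almost complex structure and one inequality suffice. And Theorem~C, which
in~\cite{Ma} has a separate proof using a theorem of Borel and
Hirzebruch, becomes a corollary of Theorem~B.

Besides textbook topology and Lie theory, we quote only the handle
decomposition of an invariant Morse--Bott function and, for Theorem~C,
the Atiyah--Singer theorem. Section~\ref{sec:top} contains the Morse
theory. Sections~\ref{sec:int}, \ref{sec:coh} and~\ref{sec:ind} prove
Theorems~B, A and~C. Section~\ref{sec:gen} treats the variants given
in~\cite{Ma}, and section~\ref{sec:ex} is an example.

\subsection*{Relation to other results}

From~\cite{Ma} we keep the manifold $Y$, the reading of $e$ as a normal
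Euler class times a vertical one, and the use of Poincar\'e duality to
find the kernel in Theorem~A. The passage from a Morse function to
surjectivity is the method of Atiyah and Bott~\cite{AB} and
Kirwan~\cite{Ki}. Holm and Karshon~\cite{HK} have given another proof
that $|\mu|^2$ is minimally degenerate. For a torus, surjectivity can be
proved one circle at a time~\cite{Go,BL}.

Generic shifts are an old device. Bott used the distance from a generic
point to study $G/T$~\cite{Bot}, and our argument reduces to his on an
adjoint orbit. For torus actions Paradan~\cite{Pa} showed that the
critical set of $|\mu-\xi|^2$ is smooth for generic $\xi$. These are the
closest precedents I know for Proposition~\ref{pr:top}, which I have not
seen stated for a general nonabelian action. The description of tangent
spaces in section~\ref{sec:int} is the usual one from K\"ahler
reduction~\cite{GS}. The averaging over $W$ in section~\ref{sec:ind} goes
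back to Borel and Hirzebruch~\cite{BH}.

Algebraic relatives of Theorem~A are due to Ellingsrud and
Str\o mme~\cite{ES} and to Brion~\cite{Br}. There are analogues for
hyperk\"ahler quotients~\cite{HP} and in $K$-theory~\cite{HL}; the latter
also involves the Weyl denominator. Woodward~\cite{Wo}, following
Paradan, derives Theorem~B for classes coming from $H_G^*(X)$ from a
formula of Harish-Chandra. I have not been able to consult the recent
preprint~\cite{KMV}.

\subsection*{Notation}

Cohomology has rational coefficients. An invariant inner product
identifies the Lie algebras $\fg\supset\ft$ with their duals, so that
$\mu_T$ is the $\ft$-component of $\mu:X\to\fg$. We put $\fv=\ft^\perp$
and $Z=\mu^{-1}(0)$. For $\eta\in\fg$ we write $\eta x$ for
$\frac{d}{dt}\big|_{0}\exp(t\eta)x$, and the moment map condition reads
\[
\langle d\mu(u),\eta\rangle=\omega(\eta x,u),\qquad u\in T_xX .
\]
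In particular $0$ is a regular value of $\mu$ and of $\mu_T$. If
$\beta x=0$, then $\beta$ acts on $T_xX$ by a linear map
$u\mapsto\beta u$, which is skew for any invariant metric. Equivariance
gives
\[
d\mu(\eta x)=[\eta,\mu(x)],\qquad d\mu(\beta u)=[\beta,d\mu(u)],\qquad
\beta(\eta x)=[\beta,\eta]x .
\]

\section{The main topological result}\label{sec:top}

\begin{definition}
An element $\xi\in\ft$ is \textbf{generic} if
\begin{enumerate}
\item[(a)] its centralizer in $\fg$ is $\ft$, and
\item[(b)] whenever a subtorus $S\subset T$ fixes a point $x$, the
projection of $\mu(x)-\xi$ to $\fs=\operatorname{Lie}(S)$ generates a
dense one-parameter subgroup of $S$.
\end{enumerate}
\end{definition}

Almost every $\xi$ is generic. Indeed, there are countably many subtori
$S$, each fixed set $X^S$ has countably many components, the
$\fs$-component of $\mu$ is constant on each of these, and almost every
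element of $\fs$ generates a dense subgroup of $S$.

\begin{proposition}\label{pr:top}
Let $X$ be any Hamiltonian $G$-manifold and let $\xi$ be generic. Then the
$T$-invariant function $f=\frac12|\mu-\xi|^2$ is Morse--Bott. On each
component $C$ of its critical set, $\mu-\xi$ has a constant value
$\beta\in\ft$. The flow of $\beta$ fixes $C$ pointwise, and $\beta$ acts
invertibly on the fibres of the negative normal bundle $N\to C$.
\end{proposition}

Here $N$ is defined using an invariant metric. It has the $T$-invariant
complex structure $\beta(-\beta^2)^{-1/2}$, so it is oriented and of even
rank.

\begin{proof}
We have $df=\omega(v,\cdot)$, where $v$ is the vector field
$v(y)=(\mu(y)-\xi)y$. Fix a critical point $x$ and put
$\beta=\mu(x)-\xi$, so that $\beta x=0$.

\smallskip\noindent\textit{1. The stabilizer.}
Let $S$ be the identity component of the stabilizer of $x$ in $T$. If
$\eta x=0$ then $\eta$ commutes with $\mu(x)$. If it also commutes with
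$\beta$, then it commutes with $\xi$, and lies in $\ft$ by (a). Thus
\begin{equation}\label{eq:stab}
\eta x=0\ \text{ and }\ [\beta,\eta]=0\quad\Longrightarrow\quad\eta\in\fs .
\end{equation}
In particular $\beta\in\fs$, and by (b) it generates a dense subgroup
of~$S$.

\smallskip\noindent\textit{2. A manifold of critical points.}
The component $F$ of $X^S$ through $x$ is therefore a symplectic
submanifold with $T_xF=\{u:\beta u=0\}$. On $F$ the values of $\mu$
commute with $\beta$ and have constant $\fs$-component, so we have a map
\[
\mu-\mu(x):\ F\longrightarrow\fm:=\{\eta\in\fs^\perp:[\beta,\eta]=0\}.
\]
It is a submersion at $x$. For if $\eta\in\fm$ is orthogonal to
$d\mu(T_xF)$, then $\eta x$ lies in $T_xF$ and is $\omega$-orthogonal to
$T_xF$; hence $\eta x=0$, and $\eta=0$ by~\eqref{eq:stab}. So near $x$
the zero set $C'$ of this map is a submanifold, with
\[
T_xC'=\{u:\beta u=0,\ d\mu(u)=0\}.
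\]
Every $y\in C'$ is critical, because $v(y)=\beta y=0$.

\smallskip\noindent\textit{3. The Hessian.}
Linearizing $v$ at $x$ gives
\[
\Hess_xf(u,u')=\omega(\beta u+\zeta x,\,u'),\qquad\text{where }\zeta=d\mu(u).
\]
Let $u$ be in the null space, so that $\beta u+\zeta x=0$. Applying
$d\mu$ to this equation gives
\[
0=[\beta,\zeta]+[\zeta,\mu(x)]=[\zeta,\xi],
\]
so $\zeta\in\ft$. Applying $\beta$ to it then gives $\beta^2u=0$. Since
$\beta$ is skew, $\beta u=0$, and so $\zeta x=0$. Finally
$|\zeta|^2=\langle d\mu(u),\zeta\rangle=\omega(\zeta x,u)=0$. The null
space is therefore $T_xC'$. By the implicit function theorem the critical
set coincides with $C'$ near $x$. Hence $f$ is Morse--Bott, and $\mu-\xi$
is locally constant on its critical set.

Lastly, if $\beta u=0$ then $\Hess_xf(u,u)=|d\mu(u)|^2\ge0$, so $\beta$
annihilates no nonzero vector of $N$.
\end{proof}

We use Morse theory in the following form \cite{Wa}, \cite[\S1]{AB}. Let
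$f\ge0$ be a proper invariant Morse--Bott function, and let $a<b$ be
regular values with one critical value between them. Then $\{f\le b\}$
deformation retracts equivariantly onto $\{f\le a\}$ with the negative
disc bundles of the intervening critical manifolds attached along their
boundaries.

\begin{corollary}\label{cor:onto}
If $\mu$ is proper and $0$ is a regular value, then the restriction
$H_T^*(X)\to H_T^*(Z)$ is onto. In the setting of the introduction it
follows that $i^*:H^*(X\q T)\to H^*(Y)$ is onto.
\end{corollary}

\begin{proof}
The second statement follows from the first, because restriction to
$H^*_T(Z)=H^*(Y)$ factors through $H_T^*(\mu_T^{-1}(0))=H^*(X\q T)$.

Choose a generic $\xi$ so small that the segment $[0,\xi]$ consists of
regular values. Over this segment $\mu$ is a $T$-invariant proper
submersion, so $Z$ is $T$-equivariantly isotopic in $X$ to
$\mu^{-1}(\xi)=f^{-1}(0)$. It suffices to extend classes from
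$f^{-1}(0)$. Exhaust $X$ by regular sublevel sets
$X_0\subset X_1\subset\cdots$ of $f$, passing at most one critical value
at each step, with $X_0$ deformation retracting onto $f^{-1}(0)$. Any
compatible sequence of classes on the $X_k$ comes from a class on
$X$~\cite{Mi}. So we need each map $H_T^*(X_k)\to H_T^*(X_{k-1})$ to be
onto, or equivalently each map $H_T^*(X_k,X_{k-1})\to H^*_T(X_k)$ to be
injective.

Let $C$ run over the critical components in $X_k\setminus X_{k-1}$. The
Thom isomorphism gives maps
\[
\bigoplus_C H_T^{*-\operatorname{rk}N}(C)\cong H_T^*(X_k,X_{k-1})
\longrightarrow H_T^*(X_k)\longrightarrow\bigoplus_C H_T^*(C),
\]
whose composite multiplies each summand by the equivariant Euler class
$e_T(N)$. This is injective, by the following argument
of~\cite[Proposition~13.4]{AB}. Let $S$ be the torus generated by $\beta$
and write $T=S\times T'$, so that
$H_T^*(C)=H^*(BS)\otimes H_{T'}^*(C)$. The component of $e_T(N)$ in
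$H^*(BS)\otimes H^0_{T'}(C)$ is the product $p$ of the weights of $S$ on
a fibre of $N$. By the proposition, $p$ is a nonzero polynomial. Grade by
the degree in the second factor. If $c\ne0$ has lowest term $c_0$, then
$e_T(N)\,c$ has lowest term $p\,c_0\ne0$.
\end{proof}

The proposition also contains the classical facts we need about $G/T$
(see \cite{Bor,Bot}).

\begin{corollary}\label{cor:flag}
We have $\chi(G/T)=|W|$. For every principal $G$-bundle $P\to B$,
pullback is an isomorphism $H^*(B)\to H^*(P/T)^W$.
\end{corollary}

\begin{proof}
Apply the proposition to a regular adjoint orbit $\mathcal O\cong G/T$,
whose moment map is the inclusion. The critical set is
$\mathcal O\cap\ft$, which consists of $|W|$ points, and all the indices
are even. So $H^*(G/T)$ has dimension $|W|$ and lies in even degrees. The
quotient of $G/T$ by the free action of $W$ then has Euler characteristic
$1$ and no odd cohomology, so it has the cohomology of a point. It is the
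fibre of $(P/T)/W\to B$, whence $H^*(B)=H^*((P/T)/W)=H^*(P/T)^W$.
\end{proof}

\section{The integration formula}\label{sec:int}

Let $\cV=\mu_T^{-1}(0)\times_T\fv$, a real vector bundle of even rank on
$X\q T$. Its complexification is
\[
\cV_\C=\cV\oplus\I\cV=\bigoplus_{\alpha\in\Delta}L_\alpha .
\]
Orient $\fv$ in either way, and orient $\I\fv$ so that the sum has its
complex orientation. Then $e=e'e''$, where $e'$ and $e''$ are the Euler
classes of $\cV$ and $\I\cV$.

\begin{lemma}\label{lem:tan}
The two quotients have compatible almost complex structures for which
\begin{equation}\label{eq:split}
i^*T(X\q T)\cong\pi^*T(X\q G)\oplus i^*\cV_\C
\end{equation}
as complex bundles. Under this isomorphism
$TY=\pi^*T(X\q G)\oplus i^*\cV$, with $i^*\cV$ tangent to the fibres of
$\pi$. If $Y$ is oriented by this sum, then
\begin{equation}\label{eq:dual}
\int_{X\q T}c\,e''=\int_Yi^*c\qquad\text{for all }c\in H^*(X\q T).
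\end{equation}
\end{lemma}

\begin{proof}
Choose a $G$-invariant compatible almost complex structure $J$ on $X$,
with metric $\omega(\cdot,J\cdot)$. At $z\in Z$ the moment map condition
says that $T_zZ=(J\fg z)^\perp$. Since $\fg z\subset T_zZ$, we get
orthogonal decompositions
\[
T_zZ=\cH_z\oplus\fg z,\qquad T_zX=\cH_z\oplus\fg z\oplus J\fg z
\cong\cH_z\oplus\fg_\C .
\]
The subspace $\cH_z$ is $J$-invariant, and projects by a symplectic
isomorphism onto the tangent space of $X\q G$. Thus that tangent space is
$T_zX/\fg_\C$, and the complex structure it inherits is compatible. In
the same way, the tangent space of $X\q T$ at the image of any
$z\in\mu_T^{-1}(0)$ is $T_zX/\ft_\C$. For $z\in Z$ this is
$\cH_z\oplus\fv_\C$, and the image of $T_zZ$ in it is $\cH_z\oplus\fv$.
These identifications are $T$-equivariant, which proves the first two
claims.

On $\mu_T^{-1}(0)$ the map $\mu$ takes values in $\fv$, so $\I\mu$ is a
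section of $\I\cV$, with zero set $Y$. A nonzero normal vector
$\I\eta\in\I\fv$ is represented by a vector $u=J\eta'z$ tangent to
$\mu_T^{-1}(0)$, with $\eta'\in\eta+\ft$: take the component of $J\eta z$
orthogonal to $J\ft z$. As $d\mu(u)\in\fv$,
\[
\langle d\mu(u),\eta\rangle=\langle d\mu(u),\eta'\rangle
=\omega(\eta'z,J\eta'z)>0 .
\]
So the normal derivative of the section has positive determinant. The
section therefore cuts out $Y$ transversely and with the stated
orientation, and $e''$ is Poincar\'e dual to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The class $i^*e'$ is the Euler class of the tangent bundle along the
fibres of $\pi$, so its integral over each fibre is $\chi(G/T)=|W|$.
By~\eqref{eq:dual},
\[
\int_{X\q T}\tilde a\,e'e''=\int_Y\pi^*a\ i^*e'=|W|\int_{X\q G}a .\qedhere
\]
\end{proof}

\section{The cohomology rings}\label{sec:coh}

\begin{proof}[Proof of Theorem A]
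The map $i^*$ is $W$-equivariant, and onto by Corollary~\ref{cor:onto}.
By averaging, it is onto on invariants. Corollary~\ref{cor:flag}
identifies $H^*(Y)^W$ with $H^*(X\q G)$, so
\[
\varphi=(\pi^*)^{-1}i^*:\ H^*(X\q T)^W\longrightarrow H^*(X\q G)
\]
is a surjective ring homomorphism, and $c$ is a lift of $\varphi(c)$.

If $\varphi(c)=0$ then $i^*c=0$, so $\int bce=0$ for every
$b\in H^*(X\q T)$ by~\eqref{eq:dual}. Poincar\'e duality gives $ce=0$.
Conversely, if $ce=0$ then $\int\varphi(b)\varphi(c)=0$ for every
invariant $b$, by Theorem~B. Since $\varphi$ is onto, Poincar\'e duality
gives $\varphi(c)=0$.
\end{proof}

\section{The index formula}\label{sec:ind}

On a compact almost complex manifold $M$ the Atiyah--Singer
theorem~\cite{AS} gives $\indx D_V=\int_M\ch(V)\Td(M)$. Compatible almost
complex structures are all homotopic, so we may use those of
Lemma~\ref{lem:tan}; the one on $X\q T$ is $W$-invariant.

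Write $t^\lambda$ for the character of weight $\lambda$, and $\rho$ for
half the sum of the positive roots. Weyl's denominator formula says that
$R:=\prod_{\alpha\in\Delta^+}(1-t^\alpha)$ equals
$\sum_w\sgn(w)\,t^{\rho-w\rho}$. Hence $wR=\sgn(w)\,t^{w\rho-\rho}R$, and
summing over $W$ gives
\begin{equation}\label{eq:weyl}
\sum_{w\in W}wR=R\prod_{\alpha\in\Delta^+}(1-t^{-\alpha})
=\prod_{\alpha\in\Delta}(1-t^{-\alpha}).
\end{equation}

\begin{proof}[Proof of Theorem C]
The right side of the formula is $\int_{X\q T}c\,r$, where
\[
c=\ch(\tilde V)\Td(X\q T),\qquad
r=\ch(\Lambda^{\rm even}E)-\ch(\Lambda^{\rm odd}E)
=\prod_{\alpha\in\Delta^+}(1-\exp e(\alpha)).
\]
As real bundles $\I\cV\cong E$, so
$e''=\pm\prod_{\alpha\in\Delta^+}e(\alpha)$ divides $r$.
By~\eqref{eq:dual}, the integral depends on $c$ only through $i^*c$. This
class is $W$-invariant, because $i^*\tilde V=\pi^*V$. Since $W$ preserves
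the orientation of $X\q T$, we get
$\int c\,w^*r=\int((w^{-1})^*c)\,r=\int c\,r$ for each $w$. Now
\eqref{eq:weyl} gives $\sum_ww^*r=e\,\Td(\cV_\C)^{-1}$, and so
\[
\int_{X\q T}c\,r=\frac1{|W|}\int_{X\q T}\frac{c}{\Td(\cV_\C)}\;e .
\]
By~\eqref{eq:split}, $c/\Td(\cV_\C)$ is a lift of $\ch(V)\Td(X\q G)$.
Theorem~B therefore identifies the last expression with
$\indx^{X\q G}D_V$.
\end{proof}

The formul{\ae} for characteristic numbers in \cite[\S5]{Ma} also follow
from \eqref{eq:split} and Theorem~B, since $m(X\q T)/m(\cV_\C)$ is a lift
of $m(X\q G)$ for every multiplicative class $m$.

\section{Generalizations}\label{sec:gen}

The proofs adapt to the situations of \cite[\S6]{Ma}. Throughout, $\mu$
is proper and has $0$ as a regular value.

\subsection{Orbifold quotients}

Suppose that $\mu_T^{-1}(0)$ is compact and that the two actions are only
locally free. The rational cohomology of each quotient is still the
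equivariant cohomology of the level set, so section~\ref{sec:top}
applies, with $P=EG\times Z$ in Corollary~\ref{cor:flag}. The
calculations of section~\ref{sec:int} are equivariant and hold in
orbifold charts, and compact oriented orbifolds satisfy rational
Poincar\'e duality. So Theorems~A and~B hold as stated, provided that an
integral over a chart $U/\Gamma$ means $|\Gamma|^{-1}\int_U$. Integrating
over the underlying space instead multiplies the integral over each
component by the order of its generic stabilizer (compare
\cite[Theorem~B$'$]{Ma}).

\subsection{Singular or noncompact abelian quotients}

Assume nothing about $\mu_T$. Choose $\delta>0$ so that $G$ acts locally
freely on $U=\{|\mu|<2\delta\}$. For $\epsilon\in\ft$ with
$|\epsilon|<\delta$, the space
$M_\epsilon=(U\cap\mu_T^{-1}(\epsilon))/T$ is a symplectic orbifold. The
section $\I(\mu-\epsilon)$ of $\I\cV$ cuts out $\mu^{-1}(\epsilon)/T$
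transversely. The isotopy along $[0,\epsilon]$ identifies this zero set
with $Y$, and the orientations agree by continuity in $\epsilon$. Pulling
back a Thom form supported in the discs of radius $\delta$ gives a
compactly supported class $e''$ on $M_\epsilon$ which
satisfies~\eqref{eq:dual}. So Theorem~B holds on $M_\epsilon$.

For $\epsilon=0$ this is Martin's version with compact supports. When
$\mu_T$ is proper and $\epsilon$ is a regular value, extension by zero
gives his version on $\mu_T^{-1}(\epsilon)/T$.

\subsection{Subgroups of full rank}

Replace $T$ in the hypotheses by a closed connected subgroup $H\supset T$,
with Weyl group $W_H$. Section~\ref{sec:int} holds with $\fv=\fh^\perp$,
$Y=Z/H$, $e=e(\cV_\C)$, and $\chi(G/H)=|W|/|W_H|$ in place of $|W|$. This
is Martin's Theorem~B$_H$.

Taking $W_H$-invariants in Corollary~\ref{cor:onto}, and using
Corollary~\ref{cor:flag} for $H$, shows that $H_H^*(X)\to H^*(Z/H)$ is
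onto. (For $H=G$ this is Kirwan's theorem at a regular value.) If $W_H$
is normal in $W$, then $H^*(X\q G)=H^*(Z/H)^{W/W_H}$, and
section~\ref{sec:coh} holds with $W/W_H$ in place of $W$. This is
Theorem~A$_H$.

Finally, suppose that $\Delta^+$ defines an $H$-invariant complex
structure on $\fh^\perp$, making $\cV$ a complex bundle $\cE$. Orient all
fibres using $\Delta^+$. Read as an identity of power series on $\ft$,
\eqref{eq:weyl} is equivalent to
$\sum_w\sgn(w)\,w^*\Td(E)=\prod_{\alpha\in\Delta^+}e(\alpha)$. Since $w$
multiplies the orientation of $Z/T$ by $\sgn(w)$, averaging gives
$\int_{Z/T}a\Td(E)=\int_{Z/G}a$ for $a\in H^*(Z/G)$, with pullbacks
omitted. The same identity for $Z/T\to Z/H$ turns this into
$\int_{Z/H}a\Td(\cE)=\int_{Z/G}a$. Take $a=\ch(V)\Td(X\q G)$. Here $e''$
is the top Chern class of $\cE^*$, so that
$\ch(\Lambda^{\rm even}\cE)-\ch(\Lambda^{\rm odd}\cE)=e''/\Td(\cE^*)$.
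Then \eqref{eq:split} and \eqref{eq:dual} give the index formula with
$X\q H$ and $\cE$ in place of $X\q T$ and $E$, which is Theorem~C$_H$.

\section{Example: the Grassmannian}\label{sec:ex}

The Grassmannian of $k$-planes in $\C^n$ is the quotient of the space of
$n\times k$ matrices by $U(k)$, with moment map $\mu(A)=A^*A-1$. Here
$f=\frac12|A^*A-\Lambda|^2$, where $\Lambda$ is diagonal with generic
entries $\lambda_1<\dots<\lambda_k$ close to $1$. A matrix is critical
when its columns $v_j$ are orthogonal and each $|v_j|^2$ is $0$ or
$\lambda_j$. So the critical set consists of $2^k$ Stiefel manifolds, one
for each set $I$ of vanishing columns. Replacing a vanishing column $v_j$
by $u$ changes $f$, to second order, by
$-\lambda_j|u|^2+\sum_{l\notin I}|(u,v_l)|^2$. The index is therefore
$2\sum_{j\in I}\big(n-\#\{l\notin I:l>j\}\big)$.

For $k=2$ the exact sequences in Corollary~\ref{cor:onto} give the
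following identity of Poincar\'e series, with $q$ of degree $2$:
\[
\frac1{(1-q)^2}=P(Y)+\frac{(q^{n-1}+q^n)(1-q^n)}{(1-q)^2}
+\frac{q^{2n}}{(1-q)^2}.
\]
Thus $P(Y)=(1-q^n)(1-q^{n-1})/(1-q)^2$, as it should be for the manifold
of ordered pairs of orthogonal lines in $\C^n$.

\begin{thebibliography}{KMV}
\bibitem[AB]{AB} M.~F. Atiyah and R.~Bott, The Yang--Mills equations over
Riemann surfaces, \emph{Philos. Trans. Roy. Soc. London A} 308 (1983),
523--615.
\bibitem[AS]{AS} M.~F. Atiyah and I.~M. Singer, The index of elliptic
operators III, \emph{Ann. of Math.} 87 (1968), 546--604.
\bibitem[BL]{BL} T.~Baird and Y.~Lin, Topology of generalized complex
quotients, arXiv:0802.1341.
\bibitem[Bor]{Bor} A.~Borel, Sur la cohomologie des espaces fibr\'es
principaux et des espaces homog\`enes de groupes de Lie compacts,
\emph{Ann. of Math.} 57 (1953), 115--207.
\bibitem[BH]{BH} A.~Borel and F.~Hirzebruch, Characteristic classes and
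homogeneous spaces II, \emph{Amer. J. Math.} 81 (1959), 315--382.
\bibitem[Bot]{Bot} R.~Bott, An application of the Morse theory to the
topology of Lie-groups, \emph{Bull. Soc. Math. France} 84 (1956), 251--281.
\bibitem[Br]{Br} M.~Brion, Cohomologie \'equivariante des points
semi-stables, \emph{J. Reine Angew. Math.} 421 (1991), 125--140.
\bibitem[ES]{ES} G.~Ellingsrud and S.~A. Str\o mme, On the Chow ring of a
geometric quotient, \emph{Ann. of Math.} 130 (1989), 159--187.
\bibitem[Go]{Go} R.~F. Goldin, An effective algorithm for the cohomology
ring of symplectic reductions, arXiv:math/0110022.
\bibitem[GS]{GS} V.~Guillemin and S.~Sternberg, Geometric quantization and
multiplicities of group representations, \emph{Invent. Math.} 67 (1982),
515--538.
\bibitem[HL]{HL} M.~Harada and G.~D. Landweber, The $K$-theory of abelian
versus nonabelian symplectic quotients, arXiv:math/0601294.
\bibitem[HP]{HP} T.~Hausel and N.~Proudfoot, Abelianization for
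hyperk\"ahler quotients, arXiv:math/0310141.
\bibitem[HK]{HK} T.~Holm and Y.~Karshon, The Morse--Bott--Kirwan condition
is local, arXiv:1407.3526.
\bibitem[KMV]{KMV} E.~Kalashnikov, R.~Moraru and F.~Villacis,
Abelianization and moment maps, arXiv:2610.42123.
\bibitem[Ki]{Ki} F.~C. Kirwan, \emph{Cohomology of quotients in symplectic
and algebraic geometry}, Mathematical Notes 31, Princeton University
Press, 1984.
\bibitem[Ma]{Ma} S.~Martin, Symplectic quotients by a nonabelian group and
by its maximal torus, arXiv:math/0001002.
\bibitem[Mi]{Mi} J.~Milnor, On axiomatic homology theory, \emph{Pacific J.
Math.} 12 (1962), 337--341.
\bibitem[Pa]{Pa} P.-E. Paradan, The moment map and equivariant cohomology
with generalized coefficients, \emph{Topology} 39 (2000), 401--444.
\bibitem[Wa]{Wa} A.~G. Wasserman, Equivariant differential topology,
\emph{Topology} 8 (1969), 127--150.
\bibitem[Wo]{Wo} C.~T. Woodward, Localization for the norm-square of the
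moment map and the two-dimensional Yang--Mills integral, \emph{J.
Symplectic Geom.} 3 (2005), 17--54.
\end{thebibliography}

\end{document}
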